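# Local Energy Decay for Klein–Gordon Fields of Arbitrary Charge on the Exterior De Sitter–Reissner–Nordström Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a resonance expansion for the charged Klein–Gordon equation outside any subextremal De Sitter–Reissner–Nordström black hole, for all charges and masses of the field. Only the spherically symmetric part of a solution can fail to decay exponentially. It does decay if the mass is at least the conformal one or if the charge product is large. Decay holds for all charged or massive fields if and only if an explicit integral attached to the black hole is nonpositive.

## 1 Introduction

On black hole spacetimes with positive cosmological constant $\Lambda$, the late time behaviour of linear fields is governed by resonances. Bony and Häfner [BoHa08] proved a resonance expansion for waves on the De Sitter–Schwarzschild metric, and Vasy [V13] developed a general framework for such expansions. To deduce decay, one must exclude resonances from the closed upper half plane. For a field of charge $q$ and mass $m$ around a black hole of charge $Q$, superradiance makes this difficult, because no positive energy is conserved.

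Besset [Be20] proved the expansion and exponential decay when $m>0$, $9\Lambda M^2<1$ and the charge product $s=qQ$ is sufficiently small. Some restriction is needed: Besset and Häfner [BeHa21] constructed growing modes for small $\Lambda$, $s$ and $m/|s|$. They expected no such modes for large $\Lambda$. Numerical work [Z+14, KZ14] indicates that the instability affects only the spherically symmetric mode and disappears for large $|s|$. For large charges, Gajic [Ga26] treated the conformal mass $m^2=2\Lambda/3$ on nearly extremal black holes with small $\Lambda M^2$. He left open mode stability on general subextremal Reissner–Nordström spacetimes.

We remove all smallness assumptions. The expansion holds for every $s$ and $m$, in strips of any depth. The local energy decays exponentially in each of the following cases:

- the data have zero spherical mean;
- $m^2\ge 2\Lambda/3$;
- $|s|$ exceeds an absolute constant;
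- $(s,m)\neq(0,0)$ and the integral $\mathcal I$ defined in (2.4) is nonpositive.

The integral $\mathcal I$ comes from [BeHa21], where its positivity produces the instability at small $s$. We show that its sign decides exactly which black holes carry a growing mode for some charge and mass. When $\mathcal I>0$ we confine the unstable pairs $(s,m)$ to a bounded box, but we do not determine their exact set.

The closest method is that of Hintz [Hi26], who proved mode stability for neutral fields with $0\le m^2\le\sqrt2\Lambda$ on Kerr–De Sitter spacetimes. He cuts the radial interval where the shifted frequency vanishes, and propagates the sign of the derivative of the modulus from both horizons by means of monotone currents. Section 3.3 follows the same scheme. In place of currents we use invariant discs for the Riccati equation, in the tradition of Hartman's monotonicity theorems [Ha61]. The sharp criterion requires two further arguments, a maximum principle and an estimate at the cosmological end.

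**Organization of the paper.** Section 2 sets up the equation. Section 3 locates the resonances in the closed upper half plane. The main theorem is stated in Section 4. Section 5 contains the high frequency estimates, and Section 6 concludes the proof. The appendix proves mode stability on the real axis for $\Lambda=0$.

**Notations.** We write $\mathbb C^+=\{\Im z>0\}$, $\langle z\rangle=(1+|z|^2)^{1/2}$, $\lambda=\ell(\ell+1)$ for $\ell\in\mathbb N=\{0,1,\dots\}$, and $L=\Lambda/3$. A subscript $r$ denotes a derivative in $r$. Monotonicity is meant in the weak sense.

## 2 Functional framework

### 2.1 The equation

Let $F=1-2M/r+Q^2/r^2-Lr^2$ with $M,\Lambda>0$ and $Q\ne0$. We assume only that $F$ has four simple zeros $r_n<0<r_c<r_-<r_+$. Then
$$\Delta:=r^2F=L(r-r_n)(r-r_c)(r-r_-)(r_+-r),\qquad r_n=-(r_c+r_-+r_+).\tag{2.1}$$
The coefficient of $r^2$ shows that $1/6\le Lr_+^2<1$.

Let $V=1/r$, and let $x\in\mathbb R$ be the Regge–Wheeler coordinate, $dx=dr/F$ on $(r_-,r_+)$. The field multiplied by $r$ solves
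$$(\partial_t+isV)^2u+Pu=0,\qquad P=-\partial_x^2-W_0\Delta_{\mathbb S^2}+W_1,\tag{2.2}$$
where $W_0=F/r^2$, $W_1=FF_r/r+m^2F$ and $m\geq0$. Complex conjugation changes the sign of $s$.

The potential $W_0$ is a quartic in $1/r$ with simple real roots. It therefore has a single critical point $\mathfrak r\in(r_-,r_+)$, which is a nondegenerate maximum. We put $x(\mathfrak r)=0$ and define $\Omega,\gamma>0$ by $W_0=\Omega^2(1-\gamma^2x^2+O(x^3))$.

### 2.2 The propagator and the quadratic pencil

The restriction $P_\ell$ of $P$ to spherical harmonics of degree $\ell$ satisfies
$$\langle P_\ell u,u\rangle=\int\Big(|r\partial_x(u/r)|^2+(\lambda W_0+m^2F)|u|^2\Big)dx.\tag{2.3}$$
The pair $(u_0,u_1)=(u,i\partial_tu-sVu)$ evolves by $e^{-it\hat K}$, where
$$\hat K=\begin{pmatrix}sV&1\\P&sV\end{pmatrix}=\bigoplus_\ell\hat K_\ell .$$
The energy space $\mathcal E$ has squared norm $\langle Pu_0,u_0\rangle+\|u_0\|^2+\|u_1\|^2$. For data supported in a fixed compact set, dropping $\|u_0\|^2$ gives an equivalent norm. The quadratic pencil is $p_\ell(z)=P_\ell-(z-sV)^2$.

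### 2.3 The integral $\mathcal I$

Put $r_*=\frac{r_+^2+r_-^2}{r_++r_-}$ and $\beta=\frac{r_+-r_-}{r_++r_-}$. Define
$$\mathcal I=\int_{r_-}^{r_+}\frac{r^2(r-r_*)^2-r_-^2(r_--r_*)^2}{\Delta}\,dr=\frac1L\int_{r_-}^{r_+}\frac{(r+\beta r_-)(\beta r_+-r)}{(r-r_n)(r-r_c)}\,dr.\tag{2.4}$$

**Lemma 2.1.** *If $r_+\le(1+\sqrt2)r_-$, then $\mathcal I<0$. For any larger ratio $r_+/r_-$, we have $\mathcal I>0$ when $r_c$ is close enough to $r_-$. If $r_+\ge4r_-$, then $\mathcal I>0$.*

*Proof.* The first condition means $\beta r_+\le r_-$, so the integrand is negative. If $\beta r_+>r_-$, then $\mathcal I\to+\infty$ as $r_c\to r_-$.

Now let $r_-=1$ and $r_+=d\ge4$, so that $\beta\ge3/5$. We have
$$(r-r_n)(r-r_c)=r(r+d+1)-r_c(r_c+d+1),\qquad \frac{\beta}{r(r+\beta)}>\frac1{(r+d)(r+d+1)}.$$
Hence $\frac{(r+\beta)(r+d)}{(r-r_n)(r-r_c)}$ is decreasing. Therefore $\mathcal I$ is at least a positive multiple of
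$$\int_1^d\frac{\beta d-r}{r+d}\,dr=d(1+\beta)\Big(\log(1+\beta)-\frac{2\beta}{(1+\beta)^2}\Big).$$
The last bracket increases for $\beta\ge3/5$. At $\beta=3/5$ it equals $\log1.6-0.46875>0$. ∎

## 3 Meromorphic extension and resonances

Let $\kappa_\pm=|F_r(r_\pm)|/2$ and $z_\pm=z-s/r_\pm$. Near $x=\pm\infty$, $r$ is a holomorphic function of $\eta=e^{\mp2\kappa_\pm x}$. Frobenius' method gives solutions of $p_\ell(z)e_\pm=0$ of the form
$$e_\pm=\frac{e^{\pm iz_\pm x}}{\Gamma(1-iz_\pm/\kappa_\pm)}\Big(1+\sum_{n\ge1}a_n^\pm\eta^n\Big),$$
which are entire in $(z,s,m^2)$. Let $\mathscr W_\ell=e_+\partial_xe_--e_-\partial_xe_+$. The kernel
$$e_-(\min(x,y))\,e_+(\max(x,y))/\mathscr W_\ell$$
extends $\chi p_\ell(z)^{-1}\chi$ meromorphically to $\mathbb C$, for any $\chi\in C_c^\infty(\mathbb R)$. Its poles are the *resonances* of $p_\ell$. In $\overline{\mathbb C^+}$ they are exactly the zeros of $\mathscr W_\ell$.

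**Theorem 3.1.** *There is an absolute constant $s_0$ with the following property. Let $(\ell,s,m)\ne(0,0,0)$. Then $p_\ell$ has no resonance in $\overline{\mathbb C^+}$ if any one of the following holds:*

- *(a) $\ell\ge1$;*
- *(b) $m^2\ge\frac{2\Lambda}{3}\big(1-r_-^2/r_+^2\big)$;*
- *(c) $|s|\ge s_0$;*
- *(d) $\mathcal I\le0$.*

*If $\mathcal I>0$, then $p_0$ has a resonance in $\mathbb C^+$ for every small $s\neq0$ and every $m$ small enough depending on $s$.*

### 3.1 Reduction to superradiant frequencies

If $z\in\mathbb C^+$ is a resonance, then $e=e_+$ lies in $H^2$. The imaginary and real parts of $\langle p_\ell(z)e,e\rangle=0$ give $|z|\le|s|/r_-$.

If $z$ is a real resonance, the conserved flux $\Im(\bar e\,\partial_xe)$ equals both $z_+|e(+\infty)|^2$ and $-z_-|e(-\infty)|^2$. Both limits of $|e|$ are nonzero. Hence either $z_+z_-<0$ or $z=s=0$. In the latter case (2.3) forces $\ell=m=0$. This proves the theorem for $s=0$.

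By the argument principle, the number of resonances in $\mathbb C^+$ is constant along any path of parameters $(s,m)$ that carries no real resonance. In cases (a) and (b) we move $s$ to $0$. In cases (c) and (d) we increase $m$ until (b) holds. It therefore suffices to exclude real resonances.

In Sections 3.2–3.6 we assume that $s>0$ and that $z=s/r_0$ is a resonance, with $r_0\in(r_-,r_+)$. Primes denote derivatives in $\xi$, where $d\xi=dr/\Delta$. The function $\psi=e/r$ solves
$$\psi''+U\psi=0,\qquad U=k^2-\Delta w,\qquad k=zr(r-r_0),\qquad w=\lambda+m^2r^2.$$
Moreover $\psi'/\psi=i|k(r_\pm)|+O(\Delta)$ at $r_\pm$. We normalize $\Im(\bar\psi\psi')=1$. Then $A=|\psi|$ is positive and analytic, and
$$A''=A^{-3}-UA,\qquad A(r_\pm)=|k(r_\pm)|^{-1/2}.\tag{3.1}$$

### 3.2 A comparison lemma

**Lemma 3.2.** *Let $\Phi,X>0$ on $(\xi_0,\xi_1)$, put $\sigma=1/(\Phi X)$, and assume*
$$\Phi''/\Phi\le\sigma^2-U\le X''/X.\tag{3.2}$$
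*Define $c,R,Z$ by $c-R=\Phi'/\Phi$, $c+R=X'/X$ and $Z=\psi'/\psi-i\sigma-c$. Suppose either that $\xi_0$ is finite and $|Z|\le R$ there, or that $\xi_0=-\infty$ and $c,R,Z$ are integrable and tend to $0$ there. Then $|Z|\le R$ throughout. In particular $(A/\Phi)'\ge0\ge(A/X)'$.*

*Proof.* Let $a=\sigma^2-U-\Phi''/\Phi\ge0$ and $b=X''/X-\sigma^2+U\ge0$. Using $\sigma'=-2c\sigma$, we find
$$R'=-2cR+\frac{a+b}2,\qquad Z'=R^2-Z^2-2(c+i\sigma)Z+\frac{a-b}2 .$$
The first equation gives $R\ge0$. Where $|Z|>R$, the second gives
$$|Z|'=\frac{\Re Z}{|Z|}\Big(R^2-|Z|^2+\frac{a-b}2\Big)-2c|Z|.$$
Hence $(|Z|-R)'\le(|Z|+R+2|c|)(|Z|-R)$ there, and Gronwall's lemma concludes. ∎

The hypothesis at $-\infty$ holds if $\Phi$ and $X$ are smooth and positive functions of $r$ up to $r_-$, with $\sigma(r_-)=|k(r_-)|$. Reflecting $\xi$ and conjugating $\psi$ gives a version that starts at $r_+$. Its conclusion is $(A/\Phi)'\le0$.

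We shall take $X$ proportional to $X_0g$, with $g=(1-h/z^2)^{-1/2}$. We have $X''/X=X_0''/X_0+(X_0^2g')'/(X_0^2g)$, and $g$ is increasing and convex in $h$. Therefore
$$(X_0^2h')'\ge0\quad\Longrightarrow\quad X''/X\ge X_0''/X_0.\tag{3.3}$$

Put $H=\Delta/(r-r_0)^2$. We record its properties on each side of $r_0$.

*Left of $r_0$.* Let $\mathcal D=r^2\partial_r$. Let $\mathcal C$ be the cone of functions $\phi$ with $\mathcal D^j\phi\ge0$ for all $j\ge0$. It is stable under products, and it contains
$$r,\qquad 1-\frac{r_c}r,\qquad 1-\frac{r_-}r,\qquad \frac1{r_0-r},\qquad \frac{r_+-r}{r_0-r}.$$
By (2.1), it contains $F/(r_0-r)$, $H/r^2$ and $H$.

*Right of $r_0$.* Write $\Delta=(r_+-r)\mathsf P(r)$ and $\delta=r_+-r_0$. Partial fractions give
$$-H_r=2L(r+r_0)+\frac{\delta\,\mathsf P_r(r_0)}{(r-r_0)^2}+\frac{(2\delta-r+r_0)\,\mathsf P(r_0)}{(r-r_0)^3}.\tag{3.4}$$
Thus $-H_r/(r+r_0)$ is positive and decreasing on $(r_0,r_+]$.

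### 3.3 Proof of (a) and (b)

Put $w_2=2L(r^2-r_-^2)$ and $w_1=w-w_2$. Since $Lr_+^2<1$, either hypothesis gives $w_1(r_+)\ge0$. Also $w_1(0)>0$. So $w_1$ is a nonzero combination of $1$, $r^2$ and $r_+^2-r^2$ with nonnegative coefficients. Set
$$h=\frac{Hw_1}{r^2},\qquad \Phi=\frac{r+r_0}r,\qquad X_0=\frac1{|r^2-r_0^2|},\qquad X=\frac{X_0g}z .$$
Then $\sigma^2=k^2(1-h/z^2)=k^2-\Delta w_1$, so $\sigma^2-U=\Delta w_2$. We verify (3.2) in three steps.

**Step 1: $\Phi''/\Phi\le\Delta w_2$ on $(r_-,r_+)$.** We have $\Phi''/\Phi=-\Delta\frac{r_0}{r+r_0}rF_r$ and $w_2\geq0$. It is therefore enough to show that $w_2+rF_r\ge0$. This function equals $2M/r-2Q^2/r^2-2Lr_-^2$, so it is concave in $1/r$. It is positive at $r_-$. It is positive at $r_+$ because
$$-r_+F_r(r_+)=\mathsf P(r_+)/r_+\le L(r_+-r_-)(2r_++r_-)<w_2(r_+).$$

**Step 2: $X_0''/X_0\ge\Delta w_2$.** We must show that $(X_0')_r\ge w_2X_0$. Note that
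$$\mathsf P_r\ge2L(r-r_n)(r-r_-)\ge w_2 .$$

For $r>r_0$ we have $X_0'=-2rH/(r+r_0)^2$, so $(X_0')_r\ge-H_r/(r+r_0)$. By (3.4),
$$-H_r\ge2L(r+r_0)+\frac{w_2(r_0)}{r-r_0}=\frac{w_2}{r-r_0},$$
which gives the claim on this side.

For $r<r_0$ we have $X_0'=2\mathsf PY$ with $Y=\frac r{r+r_0}\cdot\frac{r_+-r}{r_0-r}\cdot X_0$, which is increasing. Since $r-r_n\geq r+r_0$,
$$(X_0')_r\ge2\mathsf P_rY\ge4Lr(r-r_-)X_0\ge w_2X_0 .$$

**Step 3: $(X_0^2h')'\ge0$.** For $r>r_0$, the function $w_1/r^2$ is nonnegative, decreasing and convex. By (3.4), $-h_r/(r+r_0)$ is then nonnegative and decreasing. The same follows for $-X_0^2h'=-Hh_r/(r+r_0)^2$.

For $r<r_0$, we have $h=\frac F{r_0-r}\cdot\frac{w_1}{r_0-r}\in\mathcal C$ and
$$X_0^2h'=\frac F{r_+^2-r^2}\cdot\frac{r_+^2-r^2}{(r_0^2-r^2)^2}\cdot\mathcal Dh .$$
The last two factors are nonnegative and increasing. So is the first, since its logarithmic derivative is at least $(r_c+r_-)\big(r^{-2}-(r+r_+)^{-2}\big)$.

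**Conclusion.** On each side of $r_0$, $h$ goes monotonically from $0$ at the horizon to $+\infty$. Hence $h<z^2$ exactly outside some interval $[r_1,r_2]$ containing $r_0$. Let $y=\Phi A'-\Phi'A$. Lemma 3.2, applied from both horizons, gives $y(r_1)\ge0\ge y(r_2)$. On $[r_1,r_2]$ we have $-U\ge\Delta w_2\ge\Phi''/\Phi$. By (3.1), $y'\ge\Phi A^{-3}>0$ there, a contradiction. ∎

### 3.4 The spherically symmetric mode

From now on $\ell=0$. We take $h=m^2H$ and $X_0=1/(r|r-r_0|)$. Then $U>0$ exactly outside an interval $[r_1,r_2]\ni r_0$, which is a single point if $m=0$. Outside this interval put $f=U^{-1/2}=X_0g/z$.

**Lemma 3.3.** *We have $A'\le0$ on $[r_1,r_+)$, and $A'(r_1)<0$.*

*Proof.* For $r>r_0$, both $-X_0'=H(2r-r_0)/r^2$ and $-X_0^2H'=-HH_r/r^2$ are decreasing. So $f''\ge0$ by (3.3). Lemma 3.2 with $(\Phi,X)=(1,f)$ gives $A'\le0$ on $[r_2,r_+)$. Finally, $A''>0$ on a neighbourhood of $[r_1,r_2]$. ∎

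**Lemma 3.4.** *On $(r_-,r_1)$, we have $f''\ge0$ wherever $f'\ge0$, and in particular for $r\ge r_0/2$. If $r_+\le4r_-$, then once $f''$ is nonnegative it remains so and increases.*

*Proof.* For $r\ge r_0/2$, both $X_0$ and $g$ increase, so $f'\geq0$.

Let $y=r/(r_0-r)$, and let dots denote derivatives in $\log y$. With $\mathsf D=\mathcal D/r_0$, we have $\dot\phi=y^{-1}\mathsf D\phi$ and $\mathsf Dy=y^2$. Also $\phi'=G\dot\phi$, where $G=r_0yF\in\mathcal C$.

Write $f=y\phi$ with $\phi=g/(zr^2)$. Expanding $g$ in powers of $H$ shows that $\phi-1/(zr^2)\in\mathcal C$. Hence $\mathsf D^2\phi\geq0$ and $\mathsf D^3\phi\ge0$. It follows that
$$\ddot f=\dot f+y^{-1}\mathsf D^2\phi\ge\dot f,\qquad \dddot f=\dot f+y^{-2}\mathsf D^3\phi\ge\dot f .$$
Put $\alpha=\dot G/G\ge0$. From $\ddot G=-\dot G+y^{-2}\mathsf D^2G$ we get $\dot\alpha+\alpha^2\ge-\alpha$. Now
$$f''=G^2(\ddot f+\alpha\dot f),\qquad f'''\ge G^3\big(3\alpha\ddot f+(1+\dot\alpha+2\alpha^2)\dot f\big).$$
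Where $\dot f\ge0$, both expressions are nonnegative, since $1-\alpha+\alpha^2>0$.

Suppose now that $\dot f<0$ and $r_+\le4r_-$. Then $r<r_+/2\le2r_-$. Consider
$$\mathcal D\log F=\Big(\frac{r^2}{r-r_n}-\frac{r^2}{r_+-r}\Big)+\frac{rr_c}{r-r_c}+\frac{rr_-}{r-r_-}.$$
Each of the three terms is decreasing. The sum is positive, because $\frac{rr_-}{r-r_-}\ge r\ge\frac{r^2}{r_+-r}$. Since $\alpha=1+y^{-1}\mathsf D\log F$, we obtain $\alpha\ge1$ and $\dot\alpha\le0$. Thus $1+\dot\alpha+2\alpha^2\le3\alpha^2$, and so $f'''\ge3\alpha Gf''$. The two differential inequalities prove the last assertion. ∎

If $r_0\le2r_-$, Lemma 3.2 with $(\Phi,X)=(1,f)$ gives $A'(r_1)\ge0$, contrary to Lemma 3.3. Therefore
$$r_0>2r_-.\tag{3.5}$$

### 3.5 Proof of (c)

By (b) we may assume $m^2r_+^2\le2$. All constants in this subsection are absolute. Let $r_3=3r_0/4\geq 3r_-/2$. We have
$$U=s^2r^2\big((1-r/r_0)^2-m^2r^2F/s^2\big),$$
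and by (2.1) the $r\partial_r$-derivatives of $F$ are bounded. For large $s$ it follows that $r_3<r_1$, and that
$$E:=f'^2/4-ff''/2=O(s^{-2})\quad\text{on }[r_-,r_3].$$
As $E$ is a rational function of $r$ of bounded degree, its total variation there is also $O(s^{-2})$.

The function $\omega=f\psi'/\psi-f'/2$ takes values in $\mathbb C^+$, equals $i$ at $r_-$, and solves
$$f\omega'=-\omega^2-(1-E).$$
For frozen $E$, this flow is a hyperbolic rotation about $i\sqrt{1-E}$. The hyperbolic distance from $\omega$ to $i\sqrt{1-E}$ is therefore at most the total variation of $\frac12\log(1-E)$. So $|\omega(r_3)-i|=O(s^{-2})$.

On the other hand, $f'\ge(1/|k|)'=8F/s$ at $r_3$, and $F(r_3)\ge1/216$ by (2.1). For $s\ge s_0$ we conclude that $|\omega-i|\le f'/2$ at $r_3$. This is the condition $|Z|\le R$ for $(\Phi,X)=(1,f)$. Lemmas 3.4 and 3.2 now give $A'(r_1)\ge0$, contradicting Lemma 3.3. ∎

### 3.6 Proof of (d)

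By Lemma 2.1 we may assume $r_+\le4r_-$. We show that the existence of the real resonance forces $\mathcal I>0$. Put $\rho=A^2$.

**Lemma 3.5.** *We have $A<A(r_-)$ on $(r_-,r_+]$.*

*Proof.* Otherwise, by Lemma 3.3, $A$ attains its maximum at a point $\xi_m$ with $r_-<r<r_1$. The function
$$T=f|\psi'-i\psi/f|^2-f'\rho'/2$$
vanishes at $-\infty$, and differentiation gives $T'=-f''\rho'/2$. Since $T(\xi_m)\ge0$, we get $\int_{-\infty}^{\xi_m}f''\rho'\,d\xi\le0$.

By Lemma 3.4 there is $\xi_a\in[-\infty,\xi_m]$ such that $f''<0$ on $(-\infty,\xi_a)$ and $f'''\ge0$ on $(\xi_a,\xi_m)$. Moreover $f''(\xi_a)=0$ if $\xi_a<\xi_m$. On the first interval, Lemma 3.2 with $(\Phi,X)=(f,1)$ gives $\rho'\le0$, so $f''\rho'\ge0$. On the second,
$$\int f''\rho'\,d\xi=\int f'''\,\big(\rho(\xi_m)-\rho\big)\,d\xi\ge0 .$$
The functions $f''$, $f'''$ and $\rho'$ are analytic and not identically zero. So at least one of the two contributions is positive, a contradiction. ∎

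We now scale $r$ so that $r_-=1$, and write $b=r_0$, $d=r_+$ and $\delta=d-b$. We also rescale $\xi$, $\psi$ and $k$ so that $k(r_-)=-1$, keeping (3.1). Then
$$k=\frac{r(r-b)}{b-1},\qquad k_+:=k(d)=\frac{d\delta}{b-1},\qquad d\xi=\frac{dr}{r(r-1)(d-r)\mathsf N(r)},$$
with $\mathsf N$ positive and increasing. Also $U=k^2-\mathsf M$, where $\mathsf M$ is a nonnegative multiple of $r^2\Delta$. Limits of integration below are values of $r$.

Lemma 3.5 says that $A<1$. In particular $A_+:=A(d)=k_+^{-1/2}<1$, which means $b<r_*$. With (3.5) we have $2<b<r_*\le3.4$. Define
$$v=1-\frac{k^2}{k_+^2},\qquad \mu_0=\int_b^dv\,d\xi,\qquad \mathcal R=-A'(b)\ge0 .$$

**Lemma 3.6.** *We have $\mathcal R\ge\mu_0$.*

*Proof.* Let $\mu_1=\int_b^d\big(\int_r^dv\,d\xi\big)d\xi$ and $\tau=2k_+\sqrt{\mu_1}$.

**Step 1: a lower bound for $\mathcal R$.** On $[b,d)$ put $B=A-A_+\ge0$ and $\mathsf g=k_+^{3/2}v+\mathsf MA$. By (3.1),
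$$\mathsf g-4k_+^2B\le B''\le\mathsf g .$$
We have
$$v=\Big(1+\frac k{k_+}\Big)\frac{(d-r)(r+\delta)}{d\delta}.\tag{3.6}$$
The ratios $v/(-v')$ and $\mathsf MA/(-v')$ are decreasing, because they are multiples of
$$\frac{k_++k}k\cdot\frac{r+\delta}r\cdot\frac1{(r-1)\mathsf Nk_r}\qquad\text{and}\qquad\frac{rA}{(r-b)(2r-b)} .$$
Since $-dv$ is a probability measure on $[b,d)$, it follows that
$$\int_r^dv\,d\xi\le\mu_0v,\qquad \int_r^d\mathsf g\,d\xi\le v\int_b^d\mathsf g\,d\xi .$$
The first inequality gives $\mu_1\le\mu_0^2$. The second gives $-B'\le v\int_b^d\mathsf g\,d\xi$, hence $\int_b^dB\,d\xi\le\mu_1\int_b^d\mathsf g\,d\xi$. Integrating the lower bound for $B''$, we obtain
$$\mathcal R\ge(1-\tau^2)_+\,k_+^{3/2}\mu_0.\tag{3.7}$$
It remains to prove that $\tau^2\le1-k_+^{-3/2}$.

**Step 2: an explicit comparison.** On $[b-1,b]$ we have $k^2\le1$. Put
$$\mathcal N=\int_{b-1}^b(1-k^2)\,d\xi,\qquad c_0=\frac1{b(b-1)\mathsf N(b)} .$$
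For $r=b-u$ with $0\le u\le1$,
$$\frac{1-k^2}{r(r-1)}=\frac{1-u}{b-1}\Big(\frac1{b-u}+\frac u{b-1}\Big)\ge\frac{(1-u)(1+1.7u)}{b(b-1)},$$
because $\frac1b+\frac b{b-1}\ge1.7$. The weight $(1-u)(1+1.7u)$ has mass greater than $0.78$ and mean less than $0.4$. Jensen's inequality for $1/(\delta+u)$ gives
$$\mathcal N\ge\frac{0.78\,c_0}{\delta+0.4}.$$

On $[b,d]$, use (3.6) together with $k/k_+\le(r-b)/\delta$ and $(r+\delta)/r\le d/b$. This gives
$$v\,d\xi\le c_0\theta\,\frac{dr}\delta,\qquad \theta=\max\Big(1,\frac{2(b-1)}{d-1}\Big).$$
Since $(r-\frac12)^2/(r(r-1))$ decreases,
$$\mu_1\le\frac{c_0\theta}{\delta\,\mathsf N(b)}\int_b^d\frac{dr}{r(r-1)}\le c_0^2\,\theta\,\frac{2b-1}{2d-1}.$$
The quantity $\theta(d-b+0.4)^2/(2d-1)$ increases with $d$, so we may take $d=4$. For $2\le b\le3.4$,
$$(2b-1)(4.4-b)^2\le17.28,\qquad \tfrac23(b-1)(2b-1)(4.4-b)^2\le\tfrac23\cdot2.89\cdot7.605<17.28 .$$
Thus $\mu_1/\mathcal N^2\le17.28/(7\cdot0.78^2)<2.05^2$, and so
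$$\mathcal N\ge\frac\tau{4.1\,k_+}.\tag{3.8}$$

**Step 3: two bounds for $AA'$.** By (3.1) and $A<1$, we have $(AA')'\ge1-k^2$. Hence $A'<0$ on $[b-1,b)$. Let $\mathsf q$ be the value of $-AA'$ at $b-1$. Then $\mathsf q\ge\mathcal N+A_+\mathcal R$. By (3.7), (3.8) and $\mu_0\geq\sqrt{\mu_1}$,
$$\mathsf q\ge\frac\tau{4.1\,k_+}+\frac{\tau(1-\tau^2)_+}2.\tag{3.9}$$

For an upper bound, note that $U\le k_m^2$ on $[1,b]$, where $k_m=b^2/(4(b-1))$. Go back from $b-1$ to the last zero of $A'$, or to $r=1$ if there is none. Let $\rho_e\le1$ be the value of $\rho$ there. In between, $\rho$ decreases, and
$$|\psi'|^2=\frac{1+(AA')^2}\rho,\qquad (|\psi'|^2)'=-U\rho'\le-k_m^2\rho' .$$
Integrating, we find at $b-1$
$$\mathsf q^2\le(\rho_e-\rho)(k_m^2\rho-1/\rho_e)\le(1-\rho)(k_m^2\rho-1).$$
Here $1/k_+\le\rho\le1$, and $k_m^2-1<0.46$ because $b\leq3.4$. Therefore
$$\mathsf q^2\le0.46\,(1-1/k_+),\qquad \mathsf q\le\tfrac12(k_m-1/k_m).\tag{3.10}$$

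**Step 4: conclusion.** The second bound in (3.10) and $k_+\le4(4-b)/(b-1)$ give
$$k_+\mathsf q\le\frac{(4-b)(b-2)^2}{2(b-1)^2}+2\cdot\frac{(4-b)(b-2)}b\cdot\frac{b-2}{b(b-1)}\le\frac18+4(3-2\sqrt2)^2<0.243 .$$
For the first term we used $(b-1)^2-4(4-b)(b-2)^2=(b-3)^2(4b-7)$. For the second we used $b+8/b\ge4\sqrt2$ and $(b-2)+2/(b-2)\ge2\sqrt2$.

Since $4.1\cdot0.243<1$, (3.9) yields $\tau+2\tau(1-\tau^2)_+<1$. So $\tau<1$ and $(1-\tau)(1-2\tau-2\tau^2)>0$, whence $\tau^2<0.134$.

If $k_+\ge1.2$, this already gives $\tau^2\le1-k_+^{-3/2}$. If $k_+\le1.2$, then (3.9) gives $\mathsf q\ge0.63\,\tau$. The first bound in (3.10) then yields
$$\tau^2\le1.2\,(1-1/k_+)\le\tfrac32k_+^{-1/2}(1-1/k_+)\le1-k_+^{-3/2}.\qquad∎$$

We can now finish the proof of (d). Since $A<1$, (3.1) gives $A''>1-k^2$. Integrating over $(1,b)$ and using Lemma 3.6, we get $\mathcal J(b)>0$, where
$$\mathcal J(b)=\int_1^b\Big(\frac{r^2(b-r)^2}{(b-1)^2}-1\Big)d\xi+\int_b^d\Big(\frac{r^2(r-b)^2}{d^2(d-b)^2}-1\Big)d\xi .$$
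Keep the measure $d\xi$ fixed and let $b$ vary in $[2,r_*]$. Then
$$\frac{d\mathcal J}{db}=\frac2{(b-1)^3}\int_1^b\frac{r(b-r)}{(d-r)\mathsf N}\,dr-\frac2{d^2\delta^3}\int_b^d\frac{r(r-b)}{(r-1)\mathsf N}\,dr .$$
In the first integral, apply Jensen's inequality to the increasing convex function $r/(d-r)$. The mean of $r$ for the weight $b-r$ is $(b+2)/3\ge4/3$. In the second integral, use $r/(r-1)\le2$. Since $\mathsf N$ increases, $d\delta\ge b-1$ and $d\le4$,
$$\mathsf N(b)\frac{d\mathcal J}{db}\ge\frac4{(b-1)(3d-4)}-\frac2{d^2\delta}\ge\frac1{b-1}\Big(\frac4{3d-4}-\frac2d\Big)\ge0 .$$
Hence $\mathcal J(r_*)>0$. But $\mathcal J(r_*)$ is a positive multiple of $\mathcal I$. ∎

### 3.7 The case $\mathcal I>0$

This computation is due to Besset and Häfner [BeHa21]. We rederive it briefly.

Let $\ell=m=0$, $k=zr^2-sr$ and $Y_\pm=\Delta\,\partial_r\log(e_\pm/r)$. These functions are holomorphic in $(z,s)$ near $0$ and vanish at $0$. They satisfy
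$$\partial_rY_\pm=-(Y_\pm^2+k^2)/\Delta,\qquad Y_\pm(r_\pm)=\pm ik(r_\pm).$$
Expanding to second order, at a fixed $r$,
$$Y_+-Y_-=i\big(k(r_+)+k(r_-)\big)+\int_{r_-}^r\frac{k^2-k(r_-)^2}\Delta\,dr+\int_r^{r_+}\frac{k^2-k(r_+)^2}\Delta\,dr+O(|z|^3+|s|^3).$$
The implicit function theorem gives the resonance
$$z=\frac s{r_*}+\frac{i\,\mathcal I\,s^2}{r_*^2(r_+^2+r_-^2)}+O(s^3).$$
If $\mathcal I>0$, it lies in $\mathbb C^+$ for small $s\ne0$, and it stays there for small $m$. This completes the proof of Theorem 3.1. ∎

## 4 Resonance expansion for the charged Klein–Gordon equation

As in [SZ97, Be20], high frequency resonances lie near the pseudo-poles
$$\Gamma_\ell=\big\{s/\mathfrak r\pm\Omega(\ell+\tfrac12)-i\gamma(n+\tfrac12)\ :\ n\in\mathbb N\big\}.$$

**Theorem 4.1 (Decay of the local energy).** *Let $s\in\mathbb R$, $m\ge0$ and $0\neq\chi\in C_c^\infty(\mathbb R)$.*

*(i) Let $\nu>0$ with $\nu\notin\gamma(\mathbb N+\frac12)$, and suppose that no resonance has imaginary part $-\nu$. There are $N$ and finite rank operators $\Pi_{\ell,j,n}$ such that, for $t\ge2$,*
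$$\chi e^{-it\hat K}\chi u=\sum_\ell\ \sum_{\Im z_j>-\nu}\ \sum_{n<n_j}e^{-iz_jt}\,t^n\,\Pi_{\ell,j,n}u+E(t)u .$$
*Here $z_j$ runs over the resonances of $p_\ell$, and $n_j$ is the order of the pole. Moreover,*
$$\|E(t)u\|_{\mathcal E}\lesssim e^{-\nu t}\|\langle-\Delta_{\mathbb S^2}\rangle^Nu\|_{\mathcal E},\qquad\sum_{\ell,j,n}\|\Pi_{\ell,j,n}\langle-\Delta_{\mathbb S^2}\rangle^{-N}\|<\infty .$$

*(ii) There are $\varepsilon,N>0$ such that, for all $t\ge0$ and all $\ell\ge1$,*
$$\|\chi e^{-it\hat K_\ell}\chi\|_{\mathcal E\to\mathcal E}\lesssim\min\big(1,\langle\ell\rangle^Ne^{-\varepsilon t}\big).\tag{4.1}$$
*This also holds for $\ell=0$ whenever $p_0$ has no resonance in $\overline{\mathbb C^+}$. In particular it holds if $(s,m)\ne(0,0)$ and one of (b), (c), (d) in Theorem 3.1 is satisfied. In that case, for every $\theta>0$ there is $\varepsilon_\theta>0$ with*
$$\|\chi e^{-it\hat K}\chi u\|_{\mathcal E}\lesssim e^{-\varepsilon_\theta t}\|\langle-\Delta_{\mathbb S^2}\rangle^\theta u\|_{\mathcal E}.\tag{4.2}$$

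*(iii) The decay (4.2) holds for all $(s,m)\ne(0,0)$ if and only if $\mathcal I\le0$.*

**Remark 4.2.**

1. The absence of resonances of $p_0$ in $\overline{\mathbb C^+}$ is an open condition, and it holds when $s=0<m$. So (ii) contains the small charge case of [Be20].
2. By Lemma 2.1, every black hole with $r_+\le(1+\sqrt2)r_-$ satisfies (4.2) for all $(s,m)\neq(0,0)$. The constant $1+\sqrt2$ is optimal. This confirms the expectation of [BeHa21].
3. When $\mathcal I>0$, decay can fail only for $\ell=0$, $|s|<s_0$ and $m^2<2\Lambda/3$. We do not claim that the constant in (b) is optimal.
4. Condition (b) rules out the large mass instability suggested by a formal WKB computation in [Ho18].

## 5 Estimates for the cut-off inverse of the quadratic pencil

We use the Liouville–Green method, together with standard properties of Bessel, Airy and parabolic cylinder functions [Ol74].

**Proposition 5.1.** *Let $\nu>0$, $0<\delta<\gamma/2$ and $\chi\in C_c^\infty(\mathbb R)$. There are $C,N$ such that, if $|\Im z|\le\nu$, $|z|+\ell\ge C$ and $\operatorname{dist}(z,\Gamma_\ell)\ge\delta$, then $z$ is not a resonance of $p_\ell$ and*
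$$\|\chi p_\ell(z)^{-1}\chi\|_{L^2\to L^2}\le C\langle\ell\rangle^N\langle z\rangle^{-1}.\tag{5.1}$$
*For $\ell\ge C$, each disc of radius $\delta$ centred at a point of $\Gamma_\ell\cap\{\Im z\ge-\nu\}$ contains exactly one resonance, which is a simple pole.*

It suffices to show that every sequence with $|z|+\ell\to\infty$ has a subsequence along which (5.1) holds, with $N$ independent of the sequence. By the symmetry $(z,s)\mapsto(-\bar z,-s)$, we may assume $\tau:=\Re z-s/\mathfrak r\ge0$.

In this section primes denote derivatives in $x$. Put
$$\mathcal U=(z-sV)^2-\lambda W_0-W_1,\qquad \mathcal U_0=\tau^2-\lambda W_0,\qquad \zeta_\pm=e_\pm'/e_\pm .$$
The difference $\mathcal U-\mathcal U_0$ and its derivatives are $O(1+\tau)$. We work on $x\ge0$, the other side being symmetric.

### 5.1 Two reductions

Let $f$ and $\chi$ be supported in $[-\varrho,\varrho]$, and let $u=p_\ell^{-1}f$. Suppose that
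$$|e_+(y)|\le\mathsf M|e_+(x)|\qquad\text{for }x_1\le x\le y\le\varrho .$$
The function $v=u'-\zeta_+u$ vanishes for $x\ge\varrho$. It satisfies $(e_+v)'=-e_+f$ and $(u/e_+)'=v/e_+$. Hence, on $[x_1,\varrho]$,
$$|v|\le\mathsf M\|f\|_{L^1},\qquad |u|\le\mathsf M|u(x_1)|+\varrho\,\mathsf M^2\|f\|_{L^1}.\tag{5.2}$$
If $x_1=0$, the same bound on the left gives
$$|\zeta_+(0)-\zeta_-(0)|\,|u(0)|\le2\mathsf M\|f\|_{L^1}.\tag{5.3}$$

Next, suppose that for some $0<x_3=O(\log\ell)$,
$$\Re\,\mathcal U\le0\ \text{ on }[0,x_3],\qquad \Re\zeta_+(x_3)\le-1.\tag{5.4}$$
Since $|e_+|''\ge-\Re\,\mathcal U\,|e_+|$, the function $|e_+|$ is then convex and decreasing on $[0,x_3]$. Consequently $-\Re\zeta_+(0)\ge1/(1+x_3)$. The analogous condition on the left gives the opposite sign for $\Re\zeta_-(0)$. So (5.3) bounds $u(0)$.

### 5.2 Bounded $\tau$

Here $\ell\to\infty$, and we may assume that $z$ converges. In the variable $\eta=\lambda e^{-2\kappa_+x}$, $\mathcal U$ converges locally uniformly to $z_+^2-c\eta$ for some $c>0$. After normalization, $e_+$ therefore converges to the Bessel function $I_{-iz_+/\kappa_+}(\sqrt{c\eta}/\kappa_+)$. Its logarithmic derivative in $x$ tends to $-\infty$ as $\eta\to+\infty$.

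So (5.4) holds at the point $x_3$ corresponding to a large fixed $\eta$. As $x_3\to\infty$, we may take $x_1=0$ and $\mathsf M=1$. Then (5.1) follows from (5.2) and (5.3).

### 5.3 The oscillatory region for $\tau\to\infty$

Let $x_t$ be the zero of $\mathcal U_0$ in $[0,\infty)$, or $x_t=0$ if there is none. Let $x_2=x_t+C_0$, with $C_0\ge\varrho$ large. Define
$$\zeta_0=i\sqrt{\mathcal U},\qquad \zeta_{n+1}=i\sqrt{\mathcal U+\zeta_n'} .$$
The residual $\zeta_n'+\zeta_n^2+\mathcal U$ equals $\zeta_n'-\zeta_{n-1}'$.

*The region $x\ge x_2$.* Put $\eta=e^{-2\kappa_+(x-x_2)}$. For $C_0$ large, $\mathcal U$ is holomorphic on $|\eta|\le2$ and $|\mathcal U-z_+^2|\le\tau^2/100$ there. On $|\eta|\le3/2$ we then have $|\zeta_n-iz_+|\le\tau/50$, and the residual is $O(\tau^{1-n})$. Both vanish at $\eta=0$. A correction $\varpi$ that turns $\zeta_n$ into an exact Riccati solution must satisfy
$$(2iz_+-2\kappa_+\eta\partial_\eta)\varpi=-2(\zeta_n-iz_+)\varpi-\varpi^2-(\zeta_n'-\zeta_{n-1}').$$
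Work in the Banach algebra of power series in $\eta$ with summable coefficients and no constant term. There the operator on the left has an inverse of norm at most $1/\tau$. The contraction principle gives $\varpi=O(\tau^{-n})$. The function $\exp\int(\zeta_n+\varpi)\,dx$ has the Frobenius form of $e_+$. Hence $\zeta_+(x_2)=\zeta_n(x_2)+O(\tau^{-n})$.

*The region $x_t\le x\le x_2$.* Put
$$\mathsf a=\frac{\sqrt{\mathcal U_0(x_t)}}\tau,\quad\mathsf b=\min(x_t,1),\quad\mathsf d=\mathsf a+x-x_t,\quad\epsilon=\big(\tau^2\mathsf d^3(\mathsf d+\mathsf b)\big)^{-1/2}.$$
Since $-W_0'\asymp\min(x,1)e^{-2\kappa_+x}$, we have
$$\mathcal U_0\asymp\tau^2\mathsf d(\mathsf d+\mathsf b),\qquad|\partial_x^j\mathcal U_0|\lesssim\mathcal U_0\,\mathsf d^{-j},\qquad|\partial_x^j(\mathcal U-\mathcal U_0)|\lesssim\epsilon\,\mathcal U_0 .$$
Where $\epsilon\le\epsilon_0(n)$ is small, induction gives $\partial_x^j(\zeta_n-\zeta_{n-1})=O(\epsilon^{n-1}\mathsf d^{-1-j})$. It also gives $|\zeta_n-i\sqrt{\mathcal U_0}|\le C_1/\mathsf d$, with $C_1$ independent of $n$.

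Let $y=\mathsf d\,|\zeta_+-\zeta_n|$. The Riccati equation and the definition of $\epsilon$ give
$$-\mathsf d\,y'\le2C_1y+y^2+C_n\epsilon^{n-1},\qquad-\mathsf d\,(\epsilon^{n-1})'\ge\tfrac32(n-1)\epsilon^{n-1}.$$
Fix $n>2C_1+3$. Then, for a large constant $C$ and small $\epsilon_0$, the bound $y\le C\epsilon^{n-1}$ holds at $x_2$ and propagates to the left as long as $\epsilon\le\epsilon_0$. In that region,
$$\zeta_+=\zeta_n+O(\epsilon^{n-1}/\mathsf d),\qquad|\zeta_+-i\sqrt{\mathcal U_0}|\le(C_1+1)/\mathsf d.\tag{5.5}$$
In particular, $|e_+|$ grows there at most like $\mathsf d^{C_1+1}$.

### 5.4 End of the proof

We distinguish three cases according to the behaviour of $\omega=\tau-\Omega\sqrt\lambda$.

**Above the barrier: $\omega\to+\infty$.** Here $x_t=0$ and $\mathsf a^2\ge\omega/\tau$. Thus $\epsilon(0)\to0$ and $1/\mathsf a\lesssim\langle\ell\rangle$. By (5.5), $\zeta_\pm(0)\sim\pm i\tau\mathsf a$, and we may take $x_1=0$ and $\mathsf M=C\mathsf a^{-C_1-1}$.

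Let $\mathsf E=(|u'|^2+\mathcal U_0|u|^2)^{1/2}$. By (5.2) and (5.3), $\mathsf E(0)\lesssim\mathsf M\|f\|$. The equation gives $\mathsf E'\lesssim\mathsf E/\mathsf d+|f|$. So $\mathsf E\lesssim\mathsf a^{-C}\|f\|$ on $[0,\varrho]$. Since $|u|\le\mathsf E/(\tau\mathsf a)$, (5.1) follows.

In the two remaining cases $\tau\lesssim\ell$, so any bound polynomial in $\ell$ suffices.

**Below the barrier: $\omega\to-\infty$.** Here $\tau\mathsf b^2\to\infty$. The length $\mathsf d_0=\mathcal U_0'(x_t)^{-1/3}\asymp(\tau^2\mathsf b)^{-1/3}$ satisfies $\mathsf d_0/\mathsf b\to0$ and $\tau\mathsf d_0^2\to0$. In the variable $X=(x-x_t)/\mathsf d_0$, the equation converges to $\phi''+X\phi=0$.

By (5.5), at a large fixed $X$ the value of $\mathsf d_0\zeta_+$ stays in a compact subset of $\mathbb C^+$. Along a subsequence, the normalized $e_+$ thus converges to a solution $\phi$ with nonzero flux. Such a solution has no zeros and is not a multiple of $\mathrm{Ai}(-X)$. So $\Re(\phi'/\phi)<0$ at some $X_3<0$.

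This gives (5.4) at $x_3=x_t+X_3\mathsf d_0$. We may take $x_1=0$ and $\mathsf M=C\mathsf d_0^{-C_1-1}$, and (5.1) follows.

**At the top of the barrier: $\omega$ bounded.** Assume that $z-s/\mathfrak r-\Omega(\ell+\frac12)\to\omega_\infty$. In the variable $X=(\Omega\gamma\sqrt\lambda)^{1/2}x$, the equation converges to
$$\phi''+(X^2+2\omega_\infty/\gamma)\phi=0 .$$
Let $x_1$ correspond to a large fixed $X$, and normalize $e_\pm(\pm x_1)=1$. By (5.5), any limit $\phi$ of $e_+$ is $O(X^{C_1+1})$. Its logarithmic derivative equals the $n$-th approximant for the limit equation up to $O(X^{1-2n})$. By its asymptotic expansion, the same is true of
$$\phi_0(X)=D_{i\omega_\infty/\gamma-1/2}\big(\sqrt2e^{-i\pi/4}X\big).$$
The Wronskian of $\phi$ and $\phi_0$ thus tends to $0$ at infinity, so $\phi$ is a multiple of $\phi_0$. Likewise $e_-$ converges to a multiple of $\phi_0(-X)$.

The Wronskian of $\phi_0(X)$ and $\phi_0(-X)$ is a nonzero multiple of $1/\Gamma(\frac12-i\omega_\infty/\gamma)$. It has simple zeros at $-i\gamma(\mathbb N+\frac12)$ and no others. Away from these zeros, the rescaled problem on $[-x_1,x_1]$ with prescribed values of $u'-\zeta_\pm u$ at $\pm x_1$ is uniformly solvable. Together with (5.2) and $\mathsf M=O(\ell^{C_1+1})$, this proves (5.1).

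The convergence holds along every sequence, so it is locally uniform in $\omega_\infty$. Hurwitz's theorem gives the last assertion of the proposition. ∎

## 6 Proof of Theorem 4.1

**Part (i).** Let $u(t)$ solve (2.2) on the $\ell$-th harmonic, with initial pair $\chi u^{\rm in}$. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $\vartheta u$ solves (2.2) with a source $f$ supported in $[0,1]\times[-\varrho-1,\varrho+1]$, and $\|f\|_{L^2}\lesssim\|u^{\rm in}\|_{\mathcal E}$ uniformly in $\ell$. For large $\nu_1$,
$$\vartheta u=\frac1{2\pi}\int_{\Im z=\nu_1}e^{-izt}p_\ell(z)^{-1}\hat f(z)\,dz,\qquad\hat f(z)=\int e^{izt}f\,dt .$$
Proposition 5.1 allows us to move the contour to $\Im z=-\nu$, locally in $x$. The residues define the operators $\Pi_{\ell,j,n}$. For large $\ell$, the poles are simple and bounded in number. Cauchy's formula on circles around $\Gamma_\ell$ bounds the residues polynomially in $\ell$.

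Let $u_\nu$ be the remaining integral. On $\Im z=-\nu$, (5.1) holds for all $z$ and $\ell$, by Proposition 5.1 and compactness. Plancherel's theorem and the equation give, after increasing $N$,
$$\|e^{\nu t}u_\nu\|_{H^1(\mathbb R\times[-\varrho-1,\varrho+1])}\lesssim\langle\ell\rangle^N\|u^{\rm in}\|_{\mathcal E}.$$
For $t>1$, $u_\nu$ solves the homogeneous equation. By the local energy inequality, its energy on $[-\varrho,\varrho]$ at time $t\ge2$ is bounded by a constant times the integral over $[t-1,t]$ of its energy on $[-\varrho-1,\varrho+1]$. Increasing $N$ again and summing over $\ell$ proves (i).

**Part (ii).** By Proposition 5.1 and the bound $|z|\le|s|/r_-$ in $\mathbb C^+$, only finitely many resonances satisfy $\Im z\ge-\gamma/4$, all $\ell$ together. By Theorem 3.1 or by hypothesis, the harmonics under consideration have none in $\overline{\mathbb C^+}$. So they have none in $\Im z\ge-\varepsilon$ for some $\varepsilon>0$. Part (i) then gives the bound $\langle\ell\rangle^Ne^{-\varepsilon t}$. This quantity is bounded for $t\ge\ell$.

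For $\ell\ge1$, let $\mathsf E=\langle P_\ell u_0,u_0\rangle+\|u_1\|^2$. Using (2.3) and $|\partial_xV|=W_0\le\Omega\sqrt{W_0}$, we get
$$\Big|\frac{d\mathsf E}{dt}\Big|\le2|s|\int W_0\,|u_0|\,|r\partial_x(u_0/r)|\,dx\le\frac{|s|\Omega}{\sqrt\lambda}\,\mathsf E .$$
Hence $\mathsf E(t)\lesssim\mathsf E(0)$ for $t\le\ell$. This proves (4.1). The estimate (4.2) follows from $\min(1,a)\le a^{\theta'}$ for $0<\theta'\le1$.

**Part (iii).** If $\mathcal I\le0$, apply (ii). If $\mathcal I>0$, Theorem 3.1 provides $(s,m)\neq(0,0)$ for which $\chi p_0^{-1}\chi$ has a pole in $\mathbb C^+$. Up to a constant factor, this operator is an entry of the Laplace transform of $\chi e^{-it\hat K_0}\chi$. That family therefore cannot be bounded for $t\ge0$. ∎

## Appendix A. The case $\Lambda=0$

The comparison lemma also answers the question left open in [Ga26, Remark 1.4].

**Proposition A.1.** *Let $\Lambda=m=0$, $|Q|<M$, $s\in\mathbb R$ and $z\in\mathbb R\setminus\{0\}$. Then $p_\ell(z)e=0$ has no solution that behaves like a nonzero multiple of $e^{-iz_-x}$ at $-\infty$ and of $e^{izx}x^{-is}$ at $+\infty$.*

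*Proof.* Now $F=(1-r_c/r)(1-r_-/r)$. Conservation of flux reduces us to $s>0$ and $z=s/r_0$ with $r_0>r_-$. Put $X_0=1/|r-r_0|$ and $h=\lambda H/r^2$.

For $r>r_0$, $H$ and $H/r^2$ are products of positive decreasing convex functions. For $r<r_0$, both belong to $\mathcal C$. Hence $X_0'=\pm H$ and $X_0^2h'=Hh_r$ are increasing on each side of $r_0$, primes denoting $\xi$-derivatives. By (3.3), $(X_0g)''\ge0$.

Apply Lemma 3.2 to $e$, in the variable $x$, with $\Phi=1$ and $X=rX_0g/z$. Then $\sigma^2=(z-sV)^2-\lambda W_0$, and (3.2) reads
$$0\le\frac{FF_r}r\le\frac{FF_r}r+\frac{(X_0g)''}{r^4X_0g},$$
which holds. At $+\infty$, the quantities $c$, $R$ and $Z$ are $O(x^{-2})$, so the lemma applies from both ends.

Thus $|e|$ increases to the left of the interval $\{(z-sV)^2\le\lambda W_0\}$ and decreases to its right. But $\partial_x^2|e|>0$ on that interval, which contains $r_0$. This is a contradiction. ∎
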